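# Learning an arbitrary mixture of $k$ multinomial logits in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mixture of $k$ multinomial logits ($k$-MNL) is the standard model of choice in a heterogeneous population. With one choice per user, polynomial-time learning was known only for $k=1$ and special cases of $k=2$. For every fixed $k$, we give a polynomial-time algorithm that outputs a $k$-MNL accurate on every slate, with no assumptions on the parameters. It queries only slates of size at most $2k$, which is optimal. We determine the non-adaptive query complexity on $n$ items to within a factor $O_k(n\log(n/\varepsilon))$. We also prove that mixtures of $k$ Plackett–Luce models are identifiable whenever $n\ge 2k$, closing a problem left open by Zhao, Piech and Xia.

## 1. Introduction

A *$k$-MNL* $p$ on $[n]$ consists of a probability vector $w\in\mathbb R^k$ and *types* $\theta^1,\dots,\theta^k\in\mathbb R^n_{>0}$. Offered a nonempty *slate* $S\subseteq[n]$, a random user chooses $i\in S$ with probability
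$$p_S(i)=\sum_{j=1}^k w_j\frac{\theta^j_i}{\theta^j(S)},\qquad \theta^j(S)=\sum_{a\in S}\theta^j_a .$$
A *query* names a slate $S$ and returns one independent sample from $p_S$. Put
$$d(p,p')=\max_S \mathrm{TV}(p_S,p'_S),\qquad d_s(p,p')=\max_{|S|\le s}\mathrm{TV}(p_S,p'_S).$$
An *$\varepsilon$-learner* outputs $\hat p$ with $d(p,\hat p)\le\varepsilon$ with probability at least $2/3$. This is the criterion of [4]. The learner is *proper* if $\hat p$ is a $k$-MNL, with types given by their logarithms. Throughout, $n\ge 2k$ and $0<\varepsilon<1/2$. A slate is *small* if it has at most $2k$ items.

### Previous results

- **One component.** Chierichetti et al. [4] show that the adaptive query complexity is $\Theta(n\log n/\varepsilon^2)$. For constant $\varepsilon$, the non-adaptive complexity is between $\Omega(n^2\log n)$ and $O(n^2\log^2 n)$.
- **Two components.** Chierichetti, Kumar and Tomkins [6] learn *uniform* 2-MNLs from exact choice probabilities. Tang [10] treats a known non-uniform mixing weight. He assumes identifiability and choice probabilities of order $1/|S|$, and queries slates of size $n-1$ and $n$. Zhao and Xia [14] prove that slates of size at most 4 identify a 2-MNL. Zhang et al. [12] prove generic identifiability from smaller slates.
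- **General $k$.** Slates of size at most $2k-1$ do not identify the parameters [14]. The algorithms of Oh and Shah [9] need several comparisons from each user and non-degeneracy conditions. Algorithms for arbitrary random utility models use superpolynomially many queries, on slates of size $\Theta(\sqrt n)$ [5].
- **Rankings.** Zhao, Piech and Xia [13] show that mixtures of $k\ge2$ Plackett–Luce models are not identifiable for $n\le 2k-1$. They prove this bound tight for $k=2$. For larger $k$ they obtain only generic identifiability.

Tang [10, §5] lists as open both learning an arbitrary 2-MNL from small slates with polynomially many samples, and learning more than two components. We solve both problems under the criterion above.

### New results

**Theorem 1.** For every fixed $k$ there is a proper, non-adaptive $\varepsilon$-learner for $k$-MNLs that queries only small slates and runs in time $(n/\varepsilon)^{O_k(1)}$.

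The theorem needs no separation, no genericity, no lower bound on $w_j$, and no bound on the ratios $\theta^j_a/\theta^j_b$.

**Theorem 2.** Any two $k$-MNLs satisfy
$$d\le\Lambda\, d_{2k},\qquad \Lambda:=2^{2k-1}\binom{n-1}{2k-1}.$$
Both the slate size and the power of $n$ are optimal: some pair of $k$-MNLs has $d_{2k-1}=0$, $d_{2k}=O_k(n^{1-2k})$ and $d=\Omega_k(1)$.

**Theorem 3.**

(a) An improper $\varepsilon$-learner makes $O_k(n^{6k-2}\varepsilon^{-2}\log n)$ non-adaptive queries to small slates. It runs, and evaluates its output on any slate, in time $n^{O(k)}\mathrm{poly}(1/\varepsilon)$.

(b) With unrestricted running time, $O_k(n^{4k-1}\varepsilon^{-2}\log(n/\varepsilon))$ such queries suffice for proper learning.

(c) Let $n\ge4k$ and let $\varepsilon$ be sufficiently small in terms of $k$. Every non-adaptive $\varepsilon$-learner needs $\Omega_k(n^{4k-2}\varepsilon^{-2})$ queries, whatever slates it uses. Every adaptive one that uses only small slates needs $\Omega_k(n^{4k-3}\varepsilon^{-2})$.

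The last theorem shows that recovering the parameters is impossible in general from choices, but possible from rankings. Proportional types are regarded as equal.

**Theorem 4.**

(a) On any number $n\ge3$ of items, there are a 4-MNL and a 6-MNL with no common type that agree on every slate.

(b) If $n\ge2k$, a mixture of $k$ Plackett–Luce models is identifiable from the distribution of its top $2k-1$ positions.

By [13, 14], neither $2k$ nor $2k-1$ can be lowered in (b) when $k\geq 2$.

### Method

We borrow the language of moments from Ge, Halpern, Kehne and Vorobeychik [8]. They treat the probability that one voter answers several comparisons positively as a *moment* of the population. In a linear model with a continuum of queries, they show that two comparisons per voter determine all higher moments.

A choice from a slate is an observation of this kind. Draw $j\sim w$ and rank the items by decreasing $\log\theta^j_a+G_a$, where the $G_a$ are independent standard Gumbel variables. This is the Plackett–Luce mixture, and its top item within $S$ has law $p_S$. If $B_i$ is the set of items ranked below $i$, then for $i\notin T$,
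$$p_{T\cup\{i\}}(i)=\Pr[T\subseteq B_i]=\mathbb E\prod_{a\in T}\mathbf 1[i\succ a].\tag{1}$$

Harmonic analysis on the sphere, the tool of [8], is not available on a finite item set. Two of our lemmas resemble their result. Moments of order below $2k$ stably determine the whole law of $B_i$ (Lemma 6). Moments of order two determine the types, as seen from $i$, up to a polynomial list (Lemma 7). A dynamic program then joins these local views.

Other borrowed ideas are cross-multiplication, as in Welch–Berlekamp decoding [11], and guessing a well-conditioned basis [1, 7]. The law of $B_i$ is given by the Block–Marschak polynomials [3]. Our lower bound uses the family of types with one special item from [13, 14].

## 2. Small slates determine all slates

A set function $F$ has *degree at most $r$* if $F(S)=\sum_{A\subseteq S,\,|A|\le r}F_A$ for some coefficients $F_A$. The degree of a product is at most the sum of the degrees. Möbius inversion gives $F_A=\sum_{U\subseteq A}(-1)^{|A|-|U|}F(U)$. Substituting this and summing the alternating binomial coefficients gives, for $|S|=m>r$,
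$$F(S)=\sum_{U\subseteq S,\ |U|\le r}(-1)^{r-|U|}\binom{m-|U|-1}{r-|U|}F(U).\tag{2}$$

A *$k$-shortlist model* is given by numbers $z_{A,i}\ge0$, for $i\in A\subseteq[n]$ and $|A|\le k$, with every $z_{\{i\},i}>0$. It defines
$$P_i(S)=\sum_{A:\ i\in A\subseteq S}z_{A,i},\qquad Q(S)=\sum_iP_i(S),\qquad p_S(i)=P_i(S)/Q(S).$$
Every $k$-MNL is such a model. To see this, expand
$$P_i(S)=\mathbf 1[i\in S]\sum_jw_j\theta^j_i\prod_{l\ne j}\theta^l(S),\qquad Q(S)=\prod_j\theta^j(S).$$
The inequality in Theorem 2 therefore follows from the next lemma.

**Lemma 5.** Any two $k$-shortlist models satisfy $d\le\Lambda d_{2k}$.

*Proof.* Write $\mathrm{TV}_S=\mathrm{TV}(p_S,p'_S)$. We may assume $|S|=m>2k$. The function $D_i=P_iQ'-P_i'Q$ has degree at most $2k$ and vanishes on sets of size at most 1. Also $\sum_i|D_i(U)|=2Q(U)Q'(U)\,\mathrm{TV}_U$. Applying (2) to each $D_i$ gives
$$\mathrm{TV}_S\le\sum_{u=2}^{2k}\binom{m-u}{2k-u}\sum_{U\subseteq S,\,|U|=u}W(U)\,\mathrm{TV}_U,\qquad W(U)=\frac{Q(U)Q'(U)}{Q(S)Q'(S)}.\tag{3}$$
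A nonempty $A\subseteq S$ lies in at most $\binom{m-1}{u-1}$ subsets of $S$ of size $u$. Hence $\sum_{|U|=u}Q(U)\le\binom{m-1}{u-1}Q(S)$. Since $Q'(U)\le Q'(S)$,
$$\mathrm{TV}_S\le d_{2k}\sum_u\binom{m-u}{2k-u}\binom{m-1}{u-1}=d_{2k}\binom{m-1}{2k-1}\sum_u\binom{2k-1}{u-1}\le\Lambda d_{2k}.\qquad\square$$

**Proof of Theorem 3(a).** Let $\delta=\varepsilon/(2\Lambda)$ and query each small slate $O_k(\delta^{-2}\log n)$ times. By Hoeffding's inequality, with probability at least $2/3$ the empirical frequencies satisfy $|\bar p_U(B)-p_U(B)|\le\delta$ for all small $U$ and all $B\subseteq U$. Solve the following linear program in $z$:
$$z\ge0,\qquad z_{\{i\},i}\ge1,\qquad\Big|\sum_{i\in B}P_i(U)-\bar p_U(B)\,Q(U)\Big|\le\delta\, Q(U)\quad(B\subseteq U,\ U\text{ small}).$$
A positive multiple of the true model is feasible. Any solution $\hat p$ has $d_{2k}(p,\hat p)\le2\delta$, so $d(p,\hat p)\le\varepsilon$ by Lemma 5. The program has $n^{O(k)}$ variables and constraints, and its bit size does not depend on the magnitudes of the $\theta^j_a$. $\square$

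## 3. Proper learning

### 3.1 Low-order moments determine the law of $B_i$

**Lemma 6.** Suppose two $k$-MNLs satisfy $|p_U(i)-p'_U(i)|\le\delta$ for all small $U\ni i$. Then their laws of $B_i$ are within $(4n)^{2k-1}\delta$ in $\ell_1$.

*Proof.* Let $E=[n]\setminus\{i\}$. Every function $f$ on subsets of $E$ can be written uniquely as $f(T)=\sum_{B\supseteq T}\nu(B)$. Define $\|f\|=\sum_B|\nu(B)|$. Then $\|ff'\|\le\|f\|\|f'\|$, because $ff'$ corresponds to the image of $\nu\otimes\nu'$ under intersection. By (1), we must bound the norm of
$$f(T)=p_{T\cup\{i\}}(i)-p'_{T\cup\{i\}}(i)=\sum_{j=1}^{2k}\frac{c_j}{\ell_j(T)}.$$
Here $j$ runs over the types of both models, $\ell_j(T)=\theta^j(T\cup\{i\})$, and the $c_j$ are constants.

Let $R=\prod_j\ell_j$. Then $D=fR$ has degree at most $2k-1$. Since $R$ is increasing, Möbius inversion gives $|D_A|\le2^{|A|}\delta R(A)$ for $|A|\le 2k-1$. Moreover,
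$$f(T)=\sum_{|A|\le2k-1}\frac{D_A}{R(A)}\cdot\mathbf 1[A\subseteq T]\cdot\prod_j\frac{\ell_j(A)}{\ell_j(T\cup A)}.$$

The function $\mathbf 1[a\in T]=1-\mathbf 1[T\subseteq E\setminus\{a\}]$ has norm 2. So $\mathbf 1[A\subseteq T]$ has norm at most $2^{|A|}$.

Next, $\ell_j(A)/\ell_j(T\cup A)=\Pr[T\subseteq B]$, where $B\subseteq E$ consists of $A$ and the items that type $j$ ranks below the best item of $A\cup\{i\}$. This function therefore has norm 1.

Hence $\|f\|\le\delta\sum_{|A|\le2k-1}4^{|A|}\le(4n)^{2k-1}\delta$. $\square$

### 3.2 Second moments give a short list

Fix an item $i$. For $a\ne i$ let
$$x^j_a=\frac{\theta^j_i}{\theta^j_i+\theta^j_a},\qquad x_a=(x^1_a,\dots,x^k_a)\in(0,1)^k.$$
Any choice of $w$ and such vectors $x_a$ specifies a $k$-MNL. Call a $k$-MNL $(\hat w,\hat x)$ *$\xi$-good for $i$* if $\|\hat w-w\|_1\le\xi$, and $|\hat x^j_a-x^j_a|\le\xi$ for all $a\neq i$ and all $j$ with $w_j\ge\xi$.

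**Lemma 7.** For $0<\xi<1/2$ there is $\delta=\xi^{O_k(1)}\le\xi$ with the following property. Given $p_U(i)$ to within $\delta$ for all $U\ni i$ with $|U|\le\min(3,2k)$, one can compute in time $(n/\xi)^{O_k(1)}$ a list $\mathcal L_i$ of $k$-MNLs, one of which is $\xi$-good for $i$.

*Proof.* For $k=1$ this is immediate, since $x_a=p_{\{i,a\}}(i)$. Let $k\ge2$. For distinct $a,b\ne i$,
$$p_{\{i,a,b\}}(i)=\sum_jw_j\,\kappa(x^j_a,x^j_b),\qquad\kappa(s,t)=\frac{st}{s+t-st}.$$
Let $g_{ab}$ be the given estimate of this probability.

On $(0,1)^2$ we have $\max(s,t)\le s+t-st\le1$. Thus $\kappa(s,t)\le\min(s,t)$. Also $\kappa$ is 1-Lipschitz in each variable, because $\partial_s\kappa=t^2/(s+t-st)^2$. With $\alpha=1/s-1/2$ and $\beta=1/t-1/2$, we have $\kappa(s,t)=1/(\alpha+\beta)$, and so
$$\kappa(s,s)-2\kappa(s,t)+\kappa(t,t)=\frac{(\alpha-\beta)^2}{2\alpha\beta(\alpha+\beta)}\ge\frac{(s-t)^2}2.\tag{4}$$
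The last step uses $|\alpha-\beta|=|s-t|/(st)$, and that $\alpha\beta$ and $\alpha+\beta$ are both at most $1/(st)$.

*Rounding.* Put $\zeta=\xi^3/(200\cdot3^k)$ and $\zeta_r=\zeta^{(2k+1)^r}$. Let $\delta$ be the largest reciprocal of an integer with $\delta':=(k+3)\delta\le\zeta_{2k+1}$. Let $\Gamma=\{\delta,2\delta,\dots,1-\delta\}$.

Moving each coordinate by at most $\delta$, round each $x_a$ to $\tilde x_a\in\Gamma^k$, and round $w$ to a probability vector $\tilde w\in\delta\mathbb Z^k$. Set $K(z,z')=\sum_j\tilde w_j\kappa(z_j,z'_j)$. Then $|K(\tilde x_a,\tilde x_b)-g_{ab}|\le\delta'$ for $a\ne b$.

*Anchors.* Let $\psi(z)\in\mathbb R^{3^k}$ list the monomials of degree at most 2 in each of $z_1,\dots,z_k$. Among the vectors $\psi(\tilde x_b)$, choose a maximum-volume basis $\{\psi(\tilde x_a):a\in A\}$ of their span. Then $|A|\le3^k$. By Cramer's rule, every $\psi(\tilde x_b)$ lies in
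$$Z=\Big\{\sum_{a\in A}c_a\psi(\tilde x_a):|c_a|\le1\Big\}.$$

*The list.* Enumerate all possibilities for $\tilde w$, $A$ and $(\tilde x_a)_{a\in A}$. For each guess, set $\hat w=\tilde w$ and $\hat x_a=\tilde x_a$ for $a\in A$. For each remaining $b\neq i$, search $\Gamma^k$ for a point $\hat x_b$ with
$$\psi(\hat x_b)\in Z,\qquad|K(\tilde x_a,\hat x_b)-g_{ab}|\le\delta'\quad\text{for all }a\in A.$$
If every search succeeds, add the resulting model to $\mathcal L_i$. Membership in $Z$ is a linear program, so the running time is as claimed.

*Correctness.* Consider the correct guess. The search for $b$ succeeds because $x:=\tilde x_b$ qualifies. Let $x'$ be the point found, and put $F(z)=K(z,x)-K(z,x')$. Then $|F(\tilde x_a)|\le2\delta'$ for $a\in A$.

One of the $2k+1$ intervals $(\zeta_{r+1},\zeta_r]$, $0\le r\le2k$, contains none of the $2k$ coordinates of $x$ and $x'$. Fix such an $r$. The function $F$ is a sum of $2k$ terms $\pm\tilde w_j\kappa(z_j,t)$ with $t\in\{x_j,x'_j\}$. Delete the terms with $t\le\zeta_{r+1}$ to obtain $F_0$. Then $|F-F_0|\le2\zeta_{r+1}$.

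Let $R(z)$ be the product of the denominators $z_j+t-z_jt$ of the remaining terms. These terms have $t>\zeta_r$, so $\zeta_r^{2k}\le R\le1$. The product $F_0R$ is a polynomial of degree at most 2 in each variable, hence a linear function of $\psi(z)$. Its absolute value is at most $4\zeta_{r+1}$ at each anchor, and therefore at most $4\cdot3^k\zeta_{r+1}$ whenever $\psi(z)\in Z$. For $z\in\{x,x'\}$ this gives
$$|F(z)|\le4\cdot3^k\zeta_{r+1}\zeta_r^{-2k}+2\zeta_{r+1}\le6\cdot3^k\zeta.$$
By (4),
$$\sum_j\tilde w_j(x_j-x'_j)^2\le2\big(F(x)-F(x')\big)\le24\cdot3^k\zeta\le\xi^3/8.$$
If $w_j\ge\xi$, then $\tilde w_j\ge\xi/2$, so $|x_j-x'_j|\le\xi/2$. Adding the rounding error shows that this member of the list is $\xi$-good. $\square$

### 3.3 Local views of a type

A model that is good for $i$ locates only the weights within a polynomial factor of the weight of $i$. The next two lemmas let us use such partial views and join them.

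Let $M\ge1$ and $L=2M+4$. Let $\mathrm{clip}$ truncate each coordinate to $[-L,L]$. For a vector $y$ and a scalar $s$, the vector $y-s$ has coordinates $y_a-s$. For $t\in[n]$ and $i\in U$, define
$$\varphi_t(i,U)=\Pr\big[i\text{ is in position }t\text{ and }U\setminus\{i\}\subseteq B_i\big].$$
This depends only on the law of $B_i$, since the position of $i$ is $n-|B_i|$. Also $\sum_t\varphi_t(i,U)=p_U(i)$. We write $\varphi^p$ for a mixture $p$, and $\varphi^y$ for the single type with log-weights $y$.

**Lemma 8.** Suppose the $t$-th largest coordinate of $y$ lies in $[-1,1]$, and $\|v-\mathrm{clip}(y)\|_\infty\le\eta\le1$. Then for all $i\in U$,
$$|\varphi^y_t(i,U)-\varphi^v_t(i,U)|\le2ne^{-M}+n^2\eta.$$

*Proof.* Rank by the scores $y+G$ and $v+G$, using the same Gumbel vector $G$. We have $\Pr[|G_a|>M]\le2e^{-M}$, and $G_a-G_b$ has density at most $1/4$. So, outside an event of probability at most $2ne^{-M}+n^2\eta$, all $|G_a|\le M$ and any two of the scores $y_a+G_a$ differ by more than $2\eta$.

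Work outside that event, and let $b$ be the item in position $t$ under $y+G$. Then $|y_b+G_b|\le M+1$, so $|y_b|<L$. In both rankings the score of $b$ lies in $[-M-2,M+2]$.

An item $a$ with $|y_a|\le L$ compares with $b$ in the same way in both rankings, since each of the two scores moves by at most $\eta$. An item with $y_a>L$ has score at least $M+3$ in both rankings. One with $y_a<-L$ has score at most $-M-3$ in both. Thus the two rankings have the same item in position $t$ and the same set below it. $\square$

Fix $\eta>0$. For $v,v'\in[-L,L]^n$, write $v\to v'$ if there is $\Delta\ge0$ such that for every $a$:

- $-2\eta\le v'_a-v_a\le\Delta+2\eta$;
- if $|v_a|,|v'_a|<L-\eta$, then $v'_a-v_a\ge\Delta-2\eta$.

This is a system of linear inequalities in the single unknown $\Delta$.

**Lemma 9.**

(a) Suppose $s\ge s'$, and $v,v'$ are within $\eta$ of $\mathrm{clip}(y-s)$ and $\mathrm{clip}(y-s')$ in $\ell_\infty$, respectively. Then $v\to v'$.

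(b) Given $v^1\to\dots\to v^n$, one can compute in polynomial time $y\in\mathbb R^n$ and scalars $s_t$ with $\|v^t-\mathrm{clip}(y-s_t)\|_\infty\le3n\eta$ for all $t$.

*Proof.* For (a), take $\Delta=s-s'$. Clipping is monotone and 1-Lipschitz, which gives the first condition. If $|v_a|,|v_a'|<L-\eta$, then neither coordinate was clipped, which gives the second.

For (b), let $\Delta_t$ witness $v^t\to v^{t+1}$. Put $s_1=0$ and $s_{t+1}=s_t-\Delta_t$. Fix $a$, and write $v_t=v^t_a$ and $b_t=s_t+v_t$. Then
$$v_{t+1}\ge v_t-2\eta,\qquad b_{t+1}\le b_t+2\eta,\tag{5}$$
and $b_{t+1}\ge b_t-2\eta$ whenever $|v_t|,|v_{t+1}|<L-\eta$. The requirements on $y_a$ are
$$y_a\ge b_t-3n\eta\ \text{ if }v_t>-L+3n\eta,\qquad y_a\le b_{t'}+3n\eta\ \text{ if }v_{t'}<L-3n\eta.$$
They can all be met if $b_t\le b_{t'}+2n\eta$ for every such pair $t,t'$.

For $t\ge t'$ this follows from the second inequality in (5). For $t<t'$, the first inequality in (5) gives $|v_r|<L-\eta$ for all $t\le r\le t'$. Hence $b_{t'}\ge b_t-2n\eta$. $\square$

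### 3.4 Proof of Theorem 1

Set
$$\gamma=\frac{\varepsilon}{8kn\Lambda},\qquad M=\Big\lceil\ln\frac{4n}\gamma\Big\rceil,\qquad\eta=\frac\gamma{6n^3},\qquad\xi=\min\Big\{\frac\gamma{10k(4n)^{2k}},\frac\eta{8e^L}\Big\}.$$
The reciprocals of $\gamma,\eta,\xi$ are $(n/\varepsilon)^{O_k(1)}$. The error in Lemma 8 is at most $\gamma$, even with $3n\eta$ in place of $\eta$.

Query all small slates to estimate their choice probabilities to within the $\delta$ of Lemma 7, and compute the lists $\mathcal L_i$. The algorithm makes no further queries. It does estimate polynomially many probabilities in known models by simulation. With polynomially many samples, all estimates are accurate with probability at least $2/3$, and we assume that they are.

**Step 1: targets.** For each $i$, choose a member of $\mathcal L_i$ whose probability of choosing $i$ is within $4k\xi$ of our estimate on every small $U\ni i$.

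A $\xi$-good member qualifies. Indeed, type $j$ chooses $i$ with probability
$$\Big(1+\sum_{a\in U\setminus\{i\}}(1/x^j_a-1)\Big)^{-1},$$
which is 1-Lipschitz in each $x_a^j$. The good member therefore errs by at most $\xi+k\xi+(2k-1)\xi=3k\xi$. The three terms account for the mixing weights, the types with $w_j<\xi$, and the other types.

The chosen member is within $5k\xi$ of the truth on these slates. By Lemma 6, its law of $B_i$ is within $\gamma/2$ of the true law. Simulating it gives *targets* $\tau_t(i,U)$ with
$$|\tau_t(i,U)-\varphi^p_t(i,U)|\le\gamma\qquad\text{for all }t\text{ and all small }U\ni i.$$

**Step 2: views.** For each $i$ and each type $\hat\theta$ of each member of $\mathcal L_i$, form the vector $\mathrm{clip}\big((\ln(\hat\theta_a/\hat\theta_i))_a\big)$. Round it, within $\eta/2$, to a rational point of $[-L,L]^n$. Let $\mathcal V$ be the resulting set, which has polynomial size.

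Write $y^j=\ln\theta^j$. The map $x\mapsto\mathrm{clip}\big(\ln\frac{1-x}x\big)$ is $4e^L$-Lipschitz. Hence:

> $(*)$ For every $i$, and every $j$ with $w_j\ge\xi$, some $v\in\mathcal V$ is within $\eta$ of $\mathrm{clip}(y^j-y^j_i)$.

For all $v\in\mathcal V$, all $t$ and all small $U\ni i$, compute $\bar\varphi^v_t(i,U)$ within $\gamma$ of $\varphi^v_t(i,U)$.

**Step 3: a path.** For each probability vector $w'$ with entries that are multiples of $1/\lceil k/\gamma\rceil$, build a graph with $n$ layers. Layer $t$ consists of the tuples $(v^1,\dots,v^k)\in\mathcal V^k$ such that:

- the $t$-th largest coordinate of each $v^j$ lies in $[-\eta,\eta]$;
- $\big|\sum_jw'_j\bar\varphi^{v^j}_t(i,U)-\tau_t(i,U)\big|\le5\gamma$ for all small $U$ and all $i\in U$.

Join a tuple in layer $t$ to one in layer $t+1$ if $\to$ holds in all $k$ entries. In one of these graphs, find a path $(v^{1,t},\dots,v^{k,t})_{t=1}^n$ through all layers. For each $j$, apply Lemma 9(b) to obtain $\hat y^j$ and shifts $s^j_t$. Output the $k$-MNL $\hat p$ with mixing weights $w'$ and log-weights $\hat y^j$.

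There are polynomially many graphs, each of polynomial size. So the running time is $(n/\varepsilon)^{O_k(1)}$.

**A path exists.** In the true model, replace each type with $w_j<\xi$ by a copy of a type of largest mixing weight. Then round $w$ to a grid vector $w'$ within $\gamma$ in $\ell_1$. Each of these two operations changes every $\varphi_t(i,U)$ by at most $\gamma$.

Let $y^j_{(t)}$ be the $t$-th largest coordinate of $y^j$. By $(*)$, choose $v^{j,t}\in\mathcal V$ within $\eta$ of $\mathrm{clip}(y^j-y^j_{(t)})$. The $t$-th tuple satisfies the first condition of layer $t$. It satisfies the second because there are five errors, each at most $\gamma$: the two operations, Lemma 8, the simulation, and the target. Consecutive tuples are joined by Lemma 9(a).

**Every path gives a correct output.** By Lemma 9(b) and the first layer condition, the $t$-th largest coordinate of $\mathrm{clip}(\hat y^j-s^j_t)$ has absolute value at most $4n\eta\le1$. Since $L>1$, the same holds before clipping. Shifting log-weights does not change a type, so Lemma 8 gives $|\varphi_t^{\hat y^j}-\varphi_t^{v^{j,t}}|\le\gamma$. Therefore
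$$|\varphi^{\hat p}_t(i,U)-\varphi^p_t(i,U)|\le\gamma+\gamma+5\gamma+\gamma=8\gamma.$$
Summing over $t$ gives $|\hat p_U(i)-p_U(i)|\le8n\gamma$ on small slates. Thus $d_{2k}(p,\hat p)\le8kn\gamma$, and Lemma 5 gives $d(p,\hat p)\le\varepsilon$. $\square$

## 4. Query complexity

For distributions $\mu,\mu'$, let $H^2=\sum_a(\sqrt{\mu_a}-\sqrt{\mu'_a})^2$. We use the standard inequalities $\mathrm{TV}\le H$, $H^2\le2\,\mathrm{TV}$ and $H^2\le\mathrm{KL}\le\chi^2$. We also use that $H^2$ is subadditive over product distributions.

### 4.1 Proof of Theorem 3(b)

For each query, draw $u$ uniformly from $\{2,\dots,2k\}$, and then a uniform slate $U$ of size $u$. For two $k$-MNLs, let $h$ be the Hellinger distance between their laws of the pair (slate, choice). Thus $h^2=\mathbb E_UH_U^2$, where $H_U=H(p_U,p'_U)$. We claim that
$$d(p,p')=O_k(n^{2k-1}h).\tag{6}$$

For each $u$ we have $\sum_{|U|=u}H_U^2\le2kn^uh^2$, which proves the bound on small slates. Now let $|S|>2k$. Scale all $2k$ types of the two models so that $\theta^j(S)=1$. In (3) we then have $W(U)=\prod_{j=1}^{2k}\theta^j(U)$.

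Let $q=(p+p')/2$, a mixture of these types with weights $\omega_j$. Put
$$V_U=1-\sum_aq_U(a)^2=\sum_{j,l}\omega_j\omega_l\sum_{a\ne b\in U}\frac{\theta^j_a\theta^l_b}{\theta^j(U)\theta^l(U)}.$$
If $i$ maximizes $q_U$, then $1-q_U(i)\le V_U$. By Cauchy–Schwarz,
$$\mathrm{TV}_U\le\sum_{a\ne i}|p_U(a)-p'_U(a)|\le2H_U\sqrt{V_U}.$$
We have $W(U)^2\le\theta^j(U)\theta^l(U)$ for all $j,l$, and each pair $a\neq b$ lies in at most $n^{u-2}$ sets of size $u$. Hence
$$\sum_{U\subseteq S,\,|U|=u}W(U)^2V_U\le n^{u-2}.$$
Applying Cauchy–Schwarz in (3) gives
$$\mathrm{TV}_S\le\sum_{u=2}^{2k}n^{2k-u}\cdot2n^{(u-2)/2}\cdot\sqrt{2k}\,n^{u/2}h=O_k(n^{2k-1}h),$$
which proves (6).

Next, $k$-MNLs have an $O(\sigma)$-cover in $d$, consisting of $k$-MNLs, of log-cardinality $O_k(n\log(n/\sigma))$. To construct it, sort the weights of each type and cap each ratio of consecutive weights at $n/\sigma$. In any slate, the items separated from the heaviest item by a capped ratio have total probability at most $\sigma$, both before and after capping. The relative weights of the other items do not change. Then round each consecutive ratio to a power of $1+\sigma/n$, and round $w$ within $\sigma$ in $\ell_1$. These roundings cost a further $O(\sigma)$.

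Finally we use the Le Cam–Birgé theorem [2]. If an unknown distribution is within Hellinger distance $\delta$ of a finite family $\mathcal C$ with $|\mathcal C|\geq 2$, then $O(\delta^{-2}\log|\mathcal C|)$ samples suffice to select a member within $O(\delta)$, with probability at least $2/3$.

Take $\delta=c_k\varepsilon n^{1-2k}$ for a small constant $c_k$, and let $\mathcal C$ be a $\delta^2/2$-cover in $d$. By (6), the selected model is within $\varepsilon$ in $d$. The number of queries is as claimed. $\square$

### 4.2 A hard pair

Let $m\ge2k-1$ and $0<\rho\le1/2$. Put $t_{2j-1}=j$ and $t_{2j}=j+\rho$ for $j\le k$. Partial fractions give
$$\Phi(x):=\frac{\prod_{u=0}^{2k-2}(x-u/m)}{\prod_{j=1}^{2k}(1+t_jx)}=\sum_{j=1}^{2k}\frac{c_j}{1+t_jx},\qquad c_j=-\frac{\prod_{u=0}^{2k-2}(1/t_j+u/m)}{\prod_{l\ne j}(1-t_l/t_j)}.$$
The $c_j$ alternate in sign, and $\sum_jc_j=\Phi(0)=0$. Also $|c_j|=\Theta_k(1/\rho)$, since one factor of the denominator has size $\Theta_k(\rho)$ and all other factors have size $\Theta_k(1)$. Let $C=\frac12\sum_j|c_j|$.

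Take one *special* item and $m$ *ordinary* items. Type $j$ gives weight 1 to the special item and $t_j/m$ to each ordinary item. Let $p$ mix the $k$ types with $c_j>0$, and let $p'$ mix the other $k$. In both, type $j$ has mixing weight $|c_j|/C$.

The two models treat the ordinary items symmetrically, so they agree on slates without the special item. On a slate consisting of the special item and $s$ ordinary items, their total variation distance is $\Delta_s=\Phi(s/m)/C$. From the definition of $\Phi$,
$$\Delta_s=0\ \ (s\le2k-2),\qquad\Delta_s=O_k\big(\rho\,(s/m)^{2k-1}\big),\qquad\Delta_m=\Omega_k(\rho).$$
Taking $m=n-1$ and $\rho=1/2$ completes the proof of **Theorem 2**. $\square$

### 4.3 Proof of Theorem 3(c)

Choose $\rho=\Theta_k(\varepsilon)$ with $\Delta_m>2\varepsilon$. An $\varepsilon$-learner then distinguishes $p$ from $p'$, so its two transcript distributions have $\mathrm{TV}\ge1/3$.

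On a slate with the special item and $s\ge1$ ordinary items, the special item has probability between $1/(k+2)$ and $1-s/(2m)$. So one query to this slate has
$$\mathrm{KL}\le\chi^2=O_k(\Delta_s^2\,m/s)=O_k\big(\varepsilon^2(s/m)^{4k-3}\big).\tag{7}$$
For adaptive learners on small slates, take $m=n-1$. The chain rule for KL divergence and Pinsker's inequality give the bound $\Omega_k(n^{4k-3}\varepsilon^{-2})$.

For non-adaptive learners, take $m=\lfloor(n-1)/2\rfloor$. Give the remaining items weight $\beta$ in every type, and label all items uniformly at random. On a slate containing one of these extra items, $H^2\to0$ as $\beta\to\infty$.

A fixed slate of size $s+1$ consists of the special item and $s$ ordinary items with probability at most $(s+1)2^{-s}/n$. By (7), every fixed slate has
$$\mathbb E\,H^2=O_k(\varepsilon^2n^{2-4k})+o(1)\qquad(\beta\to\infty).$$
Suppose the learner makes $N$ queries. Condition on the labeling and on its random seed, apply subadditivity, and average using Jensen's inequality. Letting $\beta\to\infty$ gives $1/9\le N\cdot O_k(\varepsilon^2n^{2-4k})$. $\square$

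## 5. Identifying the parameters

**Proof of Theorem 4(a).** Use types $(a,b,1,\dots,1)$. In the first mixture, $(a,b)$ is uniform on
$$(1,3),\ (3,1),\ (2,3),\ (3,2),\ (2,4),\ (4,2).$$
The second gives mass $1/3$ to each of $(2,2),(3,3)$, and mass $1/6$ to each of $(1,4),(4,1)$.

Both laws are symmetric in $a$ and $b$. In both, $a$ has law $(\frac16,\frac13,\frac13,\frac16)$ on $\{1,2,3,4\}$, and $a+b$ is uniform on $\{4,5,6\}$.

On a slate containing at most one of items 1 and 2, only the marginal laws matter. On a slate containing both of them and $s$ other items, each of the two has probability $\frac12\mathbb E\frac{a+b}{a+b+s}$, and each other item has probability $\mathbb E\frac1{a+b+s}$. These depend only on the law of $a+b$. $\square$

A ranking supplies several answers from one voter, and we multiply them as in [8]. Two standard properties of a single Plackett–Luce type $\theta$ make this work. The ranking with item $i$ deleted has type $\theta_{-i}$, and the same is true conditionally on $i$ being first. So the event that $i$ is first is independent of the ranking with $i$ deleted.

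**Lemma 10.** Let $1\le N\le m-1$, and let $\theta^0,\dots,\theta^N\in\mathbb R^m_{>0}$, with none of $\theta^1,\dots,\theta^N$ proportional to $\theta^0$. Then some function $g$ of the top $N$ positions satisfies $\mathbb E_{\theta^0}g\ne0$ and $\mathbb E_{\theta^l}g=0$ for all $l\ge1$.

*Proof.* Normalize each type to have sum 1, and induct on $N$. If $N=1$, choose $i$ with $\theta^0_i\ne\theta^1_i$ and take $g=\mathbf 1[i\text{ first}]-\theta^1_i$.

Let $N\ge2$, so $m\ge3$. Say that $l\ge1$ *blocks* $i$ if $\theta^l_{-i}$ is proportional to $\theta^0_{-i}$. No $l$ blocks two items: a third item would force the two proportionality constants to agree, making $\theta^l$ proportional to $\theta^0$. Since $N<m$, some item is unblocked.

We claim that $\theta^l_i\ne\theta^0_i$ for some unblocked $i$ and some $l$. If no item is blocked, this is clear. Otherwise some $l$ blocks some $b$, say $\theta^l_{-b}=c\,\theta^0_{-b}$. Normalization forces $c\ne1$. Every unblocked $i$ differs from $b$, so it satisfies $\theta^l_i=c\,\theta^0_i\ne\theta^0_i$.

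Fix such $i$ and $l$, and delete item $i$ and type $l$. Because $i$ is unblocked, the induction hypothesis applies. It gives a function $g'$ of the top $N-1$ positions of the ranking with $i$ deleted. Set
$$g=\big(\mathbf 1[i\text{ first}]-\theta^l_i\big)\,g'.$$
This depends only on the top $N$ positions. By independence, $\mathbb E_\theta g=(\theta_i-\theta^l_i)\,\mathbb E_{\theta_{-i}}g'$. The first factor vanishes at $\theta^l$, and the second vanishes at every other $\theta^r$ with $r\ge1$. Neither vanishes at $\theta^0$. $\square$

**Proof of Theorem 4(b).** Suppose two different mixing distributions, each on at most $k$ normalized types, give the same law of the top $2k-1$ positions. Their difference is $\sum_{l=0}^Nc_l\delta_{\theta^l}$, with distinct types, $c_0\ne0$, and $1\le N\le2k-1\le n-1$. The function $g$ of Lemma 10 has the same mean under both mixtures. Thus $0=\sum_lc_l\mathbb E_{\theta^l}g=c_0\mathbb E_{\theta^0}g\ne0$, a contradiction. $\square$

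## 6. Remaining questions

The exponent in our proof of Theorem 1 is $k^{O(k)}$, against $O(k)$ for the improper learner. We do not know whether proper learning is possible in time $(n/\varepsilon)^{O(k)}$. The non-adaptive bounds in Theorem 3(b) and (c) differ by a factor $n\log(n/\varepsilon)$. Finally, our lower bounds do not rule out an exponent independent of $k$ for learners that use both adaptivity and large slates.
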